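\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite,a4wide}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\gl}{\tilde g}
\newcommand{\ep}{\epsilon}
\newcommand{\geff}{g^{\rm eff}}
\newcommand{\leff}{\tilde\lambda^{\rm eff}}
\newcommand{\ab}{\bar a}
\newcommand{\MSb}{\ensuremath{\overline{\rm MS}}}
\newcommand{\DRb}{\ensuremath{\overline{\rm DR}}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kq}{k{\cdot}q}
\newcommand{\lqq}{l{\cdot}q}
\newcommand{\cZ}{{\cal Z}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\Large\bf Effective description of squark interactions at two loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A heavy gluino splits the squark--quark--chargino/neutralino couplings from
the gauge and Yukawa couplings to which supersymmetry relates them. This
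splitting is known at one loop and in the leading-logarithmic approximation.
We compute it at two loops in the strong coupling, constant terms included,
for gauginos and higgsinos, and we resum the next-to-leading logarithms of
the gluino mass. The result is analytic and holds at leading power in the
inverse gluino mass. It also determines the ratio of the higgsino and gaugino
widths of a squark at next-to-next-to-leading order. For light decay products
the correction factor is
$1+\frac53\,\alpha_s/\pi+\frac{125}{16}(\alpha_s/\pi)^2$, with all couplings
evaluated at the gluino mass.
\end{abstract}

\section{Introduction}

Supersymmetry (SUSY) extends the Standard Model by new particles whose
dimensionless couplings are already fixed. In the Minimal Supersymmetric
Standard Model (MSSM), a gaugino couples to a squark and a quark with the
gauge coupling, and a higgsino does so with the Yukawa coupling. If squarks
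are found, these equalities will be a decisive test of their nature. When the
gluino is heavier than the squarks, the test can be made in the decays
$\tilde q\to q'\chi$ into charginos and neutralinos.

The one-loop strong (QCD) corrections to these decays have long been
known~\cite{Hikasa,oneloop}. They grow logarithmically with the gluino mass
$\mg$, an instance of the non-decoupling of SUSY
breaking~\cite{Hikasa,superoblique}. Guasch, Pe\~naranda and
S\'anchez-Florit~\cite{GPS} absorbed the leading logarithms (LL) into
effective gaugino and higgsino couplings,
\begin{equation}
\geff(Q)=g\,\eta^{2/\beta_0},\qquad
\leff(Q)=\lambda(Q)\,\eta^{-2/\beta_0},\qquad
\eta=\frac{\alpha_s(Q)}{\alpha_s(\mg)},
\label{eq:LL}
\end{equation}
leaving out the threshold at $\mg$. The one-loop threshold can be found in the
literature on $B$ decays~\cite{Bobeth}. One-loop evolution with Yukawa and
quartic couplings was studied in Refs.~\cite{BoxTata,Aebischer}, and the
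corresponding Higgs--squark couplings in Ref.~\cite{MRS}.

At two loops, SUSY-QCD thresholds are known for the strong
coupling~\cite{alphas} and for the quark masses~\cite{masses}. Also known are
the scheme conversion of the gluino coupling~\cite{Mihaila} and the
renormalization group equations (RGE) of a general theory~\cite{MV,LWX}, which
have been applied to coloured scalars in Ref.~\cite{Banik}. To our knowledge,
the two-loop threshold of the squark--quark--chargino/neutralino couplings has
not been computed. We compute it here, and combine it with the
next-to-leading-logarithmic (NLL) evolution. The resulting couplings are
complete through ${\cal O}(\alpha_s^2)$.

Section~\ref{sec:not} defines the couplings and the loop integrals.
Section~\ref{sec:qcd} gives the two-loop graphs one by one.
Section~\ref{sec:rge} renormalizes them and solves the RGE; the main result is
eq.~(\ref{eq:main}). Section~\ref{sec:num} treats the decay widths and the
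size of the corrections, and section~\ref{sec:con} concludes.

\section{Notation, conventions and setup}
\label{sec:not}

We consider $n_f=6$ triplet and $n_f$ antitriplet chiral multiplets, with
squarks $\phi_i$ and left-handed quarks $\psi_i$. The couplings of interest
are
\begin{equation}
-{\cal L}=\sqrt2\,g\,\phi^\dagger t\,\psi\,\chi
+\hat\lambda\,(\psi_1\phi_2+\phi_1\psi_2)\,\tilde H
+\hat\lambda\,\psi_1\psi_2\,H+\mbox{h.c.}
\label{eq:lag}
\end{equation}
Here $\chi$ is a bino or a wino, $t$ is its generator, and $1$, $2$ label a
triplet and an antitriplet. The full theory is regularized by dimensional
reduction, which as usual we take to preserve SUSY at this order. The
superpotential coupling $\hat\lambda$, the mass $\mg\equiv\mg(\mg)$ and
$a=g_s^2/16\pi^2$ are \DRb\ parameters.

The effective theory contains every field except the gluino, and is
renormalized in the \MSb\ scheme. In it the three terms of eq.~(\ref{eq:lag})
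have the coefficients $\geff$, $\leff$ and $\lambda$, and the strong coupling
is $\ab=\alpha_s/4\pi$. The couplings of the mass eigenstates follow by
inserting $\geff$ and $\leff$ in the gaugino and higgsino parts of the
tree-level couplings, as in Ref.~\cite{GPS}.

We work to first order in $g$ and $\hat\lambda$, so $g$ is the same in both
theories. All dimensionful parameters of the effective theory are assumed small
compared with $\mg$, and their ratios to $\mg$ are neglected. One such ratio,
the correction $\Delta m_b\propto\mu\tan\beta/\mg$ to the relation between
$\lambda$ and the bottom mass~\cite{Carena}, can be large. It may be kept as
in Ref.~\cite{GPS}, and we do not recompute it.

With $d=4-2\ep$, we abbreviate
\begin{equation}
h=2-\ep,\quad u=1-2\ep,\quad c_1=C_F-\tfrac12C_A,\quad c_2=\tfrac12C_A,\quad
b=3C_A-n_f,\quad \zeta_2=\frac{\pi^2}6 .
\end{equation}
We use Euclidean rules in Feynman gauge. The propagators are
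$(-i\slashed k+m)/(k^2+m^2)$, $1/k^2$ and $\delta_{\mu\nu}/k^2$, with
$\delta_{\mu\mu}=4$. In units of $g_s$, the gluon vertices are
$i\gamma_\mu T^A$ and $(p+p')_\mu T^A$, and the gluino vertices are
$-\sqrt2\,T^AP_{L,R}$. The squark quartic coupling is treated as the exchange
of an auxiliary field $D$, which gives $-T^A\otimes T^A$.

\subsection{Loop integrals}

We set the bare gluino mass to one, and define
$\int_k=\int d^dk/[\pi^{d/2}\Gamma(1+\ep)]$ and
\begin{equation}
q=k-l,\quad x=k^2,\quad y=l^2,\quad z=q^2,\quad s=k{\cdot}l,\quad
D_k=1+x,\quad D_l=1+y .
\end{equation}
The one-loop integrals are
\begin{equation}
J=\int_k\frac1{xD_k}=\frac1{\ep(1-\ep)},\quad
B_0=\int_l\frac1{yz},\quad B_1=\int_l\frac1{D_lz},\quad
B_2=\int_l\frac1{D_l(1+z)} .
\end{equation}
All two-loop integrals will be quoted \emph{in units of $J^2$}. We write
\begin{equation}
\{F\}=\int_k\int_l\frac F{xyzD_l},\qquad
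\av F=\int_k\int_l\frac F{xyzD_kD_l} .
\end{equation}
These are standard single-scale vacuum integrals, and they reduce to
\begin{equation}
W=\frac{1-\ep}u,\quad
K=\frac W2\,\frac{\Gamma(1+2\ep)\Gamma(1-\ep)}{\Gamma(1+\ep)},\quad
X_2=-\frac{1-\ep}{2(1+2\ep)},\quad X_3=-\frac{\ep X_2}{3+2\ep}.
\end{equation}
In particular $2K=1+\ep+(2+2\zeta_2)\ep^2+\ldots$\,. With one massive line,
\begin{equation}
\{1\}=K,\quad \{y/x\}=-uK,\quad \{y^2/x^2\}=-\ep uK,\quad
\{y^2/(xz)\}=-2u(1+\ep)K .
\end{equation}
These are symmetric under $x\leftrightarrow z$ and obey $\{yF\}=-\{F\}$ for
monomials $F$. They vanish if $x$ or $z$ cancels from the denominator. With two
massive lines, $\int_k\int_l z^{-n}/(D_kD_l)=1,\,-W,\,X_2,\,X_3$ for
$n=0,1,2,3$. The identities $2s=x+y-z$, $x-y=D_k-D_l$ and
$1/(xD_k)=1/x-1/D_k$ then give every $\av F$ that we need, for example
\begin{equation}
\begin{gathered}
\av1=2K-W,\qquad \av y=W-K,\qquad \av s=W-K-\tfrac12,\qquad
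\av{y/x}=2\ep K-W,\\
\av{s/x}=\av{s^2/(xy)}=(1+\ep)K-W+\tfrac12,\qquad \av{y/z}=-uK-X_2 .
\end{gathered}
\end{equation}
Finally,
\begin{equation}
\int_k\frac{B_0}{D_k^2}=uK,\quad \int_k\frac{B_0}{D_k^3}=\ep uK,\quad
\int_k\frac{B_1}{D_k^2}=\frac{1-\ep}2,\quad
\int_k\frac{B_1}{D_k^3}=-\ep(1+\ep)X_2 .
\end{equation}

\section{QCD corrections}
\label{sec:qcd}

We follow the decoupling method of Ref.~\cite{CKS}. The one-particle
irreducible functions of both theories are expanded in the external momenta
and light masses before integration. Every loop graph without a gluino is then
scaleless and vanishes. Let $V_g$, $V_h$ and $V_H$ be the three vertex
functions of eq.~(\ref{eq:lag}) at zero momentum, divided by their tree
values. Let $Z_\psi$ and $Z_\phi$ be the coefficients of $i\slashed p$ and
$p^2$ in the inverse propagators. The bare couplings are related by
\begin{equation}
\geff_0=\frac{g\,V_g}{\sqrt{Z_\psi Z_\phi}},\qquad
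\leff_0=\frac{\hat\lambda_0V_h}{\sqrt{Z_\psi Z_\phi}},\qquad
\lambda_0=\frac{\hat\lambda_0V_H}{Z_\psi}.
\label{eq:bare}
\end{equation}

\subsection{One-loop terms}

Let $\sigma=[(x-1)B_1+J]/x$. The one-loop inverse propagators of the quark, the
squark and the gluino are $i\slashed k(1+\Sigma)$, $x+\Pi$ and
$i\slashed k(1+\Sigma_V)+1+\Sigma_S$, where
\begin{equation}
\begin{aligned}
\Sigma&=C_F(B_0+\sigma), &\qquad \Pi&=2C_F(D_kB_1-J-xB_0),\\
\Sigma_V&=n_fB_0+C_A\sigma, & \Sigma_S&=4C_AB_1 .
\end{aligned}
\end{equation}
A factor $a_0$ per loop is understood. We have subtracted from $\Pi$ its value
$4C_FJ$ at $k=0$. This is required: the squarks are light only if the bare soft
mass cancels this term of order $a\mg^2$, and the soft mass then enters the
two-loop result as an insertion. For the same reason the one-loop
$H\phi_1\phi_2$ vertex, $-4C_FB_1$, is replaced by $-4C_F(B_1-J)$.

The gluino loop also gives a self-energy $P_\ep$ to the $\ep$-scalars, the
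$2\ep$ extra components of the gluon. The $d$-dimensional gluon receives a
transverse self-energy with trace $P$:
\begin{equation}
P_\ep=C_A(2J+xB_2),\qquad P=(d-2)P_\ep-4C_AB_2 .
\label{eq:pol}
\end{equation}
The constant in $P_\ep$ occurs only in scaleless integrals, so the treatment
of the $\ep$-scalar mass is immaterial.

Only the higgsino vertex has a one-loop gluino graph. In it the external
$\psi_1$ and $\phi_2$ exchange a gluino and turn into $\phi_1$ and $\psi_2$.
Thus
\begin{equation}
V_h^{(1)}=2C_FJ,\quad V_g^{(1)}=V_H^{(1)}=0,\quad
Z_\psi^{(1)}=\frac{2C_FJ}h,\quad Z_\phi^{(1)}=\frac{4(1-\ep)C_FJ}h .
\label{eq:oneloop}
\end{equation}

\subsection{Two-loop vertices}

Graphs in which the gaugino is attached to a closed quark--squark loop are
proportional to the trace of $t$ over the coloured multiplets, which is zero.
Flavour conservation forbids such graphs for $H$ and $\tilde H$. In all other
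graphs one open quark--squark line passes through the vertex. This line
carries one of the following:
\begin{itemize}
\item one gluon or gluino propagator with a self-energy insertion;
\item two gluon, gluino or $D$ propagators, nested or crossed;
\item three propagators that meet in a gluon--gluino--gluino vertex.
\end{itemize}
Each gluino vertex interchanges $\psi$ and $\phi$, and $D$ attaches only to
$\phi$. These rules generate the full list of graphs.

One class cancels in $V_g$ and $V_h$. Suppose that a single gluon is the only
propagator joining the squark side of the line to the quark side. By the Ward
identity, the zero-momentum squark emits this gluon with the vertex
$k_\mu(x+\Pi)/x$, where only the gluino part of $\Pi$ is meant. Multiplied by
the adjacent squark propagator, this is $k_\mu/x$. The factor $k_\mu$
annihilates the gluon self-energy. It also cancels the gluino correction to
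the quark vertex against that to the quark propagator. The integral that
remains is scaleless.

The other graphs are listed in Table~\ref{tab:vert}. Rows h1--h15 are
corrections to the one-loop higgsino graph. In rows h16--h18 the higgsino
couples to $\psi_1\phi_2$, as at tree level. The insertion of the gluino
self-energy occurs three times in the calculation, through
\begin{equation}
{\cal E}=\int_k\frac{(1-x)\Sigma_V-2\Sigma_S}{xD_k^2}
=n_f(4\ep-1)K+C_A\left[(5-2\ep)K-4W+1-4\ep\right].
\end{equation}
As an example of the other entries, in row h6 the gluon multiplies the
$\psi_1\phi_1\gl$ vertex by
\begin{equation}
c_2\int_l\frac{(\slashed l+\slashed k)(\slashed l+i)}{yzD_l}
=c_2\int_l\frac{y+s+i\slashed k\,(1+s/x)}{yzD_l}
\equiv\Lambda_1+i\slashed k\Lambda_2 .
\end{equation}
Inserted in the one-loop graph, a correction of this form gives
$2C_F\int_k(\Lambda_1-\Lambda_2)/(xD_k)$, which is the entry shown.

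\begin{table}[p]
\centering\footnotesize
\begin{tabular}{|l|l|l|l|}
\hline
 & Graph & Integral & Value\\ \hline
\multicolumn{4}{|l|}{$V_g^{(2)}$, in units of $2C_F$}\\ \hline
g1 & two gluinos, ladder & $-2C_F\av{x\,\lqq/(yz)}$ & $C_F[(2-4\ep^2)K-W]$\\
g2 & two gluinos, crossed & $2c_1\av{x\,\lqq/z}$ & $c_1[2(1-\ep)K-W]$\\
g3 & $D$ crossing a gluino & $c_1\{s/x\}$ & $c_1\ep K$\\ \hline
\multicolumn{4}{|l|}{$V_h^{(2)}$, in units of $2C_F$}\\ \hline
h1 & gluino self-energy & ${\cal E}$ & ${\cal E}$\\
h2 & $\phi_1$ self-energy & $-\int_k\Pi/(x^2D_k)$ & $C_F[4(1-\ep)K-2]$\\
h3 & $\psi_2$ self-energy & $-\int_k\Sigma/(xD_k)$ & $C_F[2\ep K-2W+1]$\\
h4 & gluon $\psi_1$--$\phi_1$ & $c_1\{1-2s/x\}$ & $c_1uK$\\
h5 & gluon $\psi_1$--$\gl$ & $-c_2\av{(4\,\lqq+2\,\kq/x)\,y/z}$
   & $c_2[3W-(2+4\ep-4\ep^2)K]$\\
h6 & gluon $\phi_1$--$\gl$ & $c_2\av{y+s-1-s/x}$ & $c_2[4W-(5+\ep)K-1]$\\
h7 & gluon $\phi_2$--$\psi_2$ & $c_1\{\kq/z\}$ & $c_1(1-\ep)K$\\
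h8 & gluon $\phi_2$--$\gl$ & $c_2\av{(\kq/x-\lqq)\,y/z}$ & $c_2u(1+\ep)K$\\
h9 & gluon $\psi_2$--$\gl$ & $c_2\av{4y+2s/x}$ & $c_2[2W-2(1-\ep)K+1]$\\
h10 & gluon $\phi_1$--$\psi_2$ & $C_F\{1+s/x\}$ & $C_F(1+\ep)K$\\
h11 & gluon $\psi_1$--$\phi_2$ & $-C_F\{y\,\lqq/(xz)\}$ & $-C_Fu(1+\ep)K$\\
h12 & gluon $\psi_1$--$\psi_2$ & $-2c_1\{y\,\kq/(xz)\}$ & $-2c_1\ep uK$\\
h13 & gluon $\phi_1$--$\phi_2$ & $c_1\{(y-z)\,\lqq/(xz)\}$ & $-2c_1\ep^2K$\\
h14 & $D$ between $\phi_1$, $\phi_2$ & $-c_1\{\lqq/z\}$ & $c_1\ep K$\\
h15 & gluino across either $\gl$ vertex & $2c_1\av{\kq/x+s/x}$ & $2c_1(2K-W)$\\
h16 & two gluinos, ladder & $2C_F\av{x\,\kq/z}$ & $C_F(W-2\ep K)$\\
h17 & two gluinos, crossed & $-2c_1\av{\kq/z}$ & $c_1(W-2K)$\\
h18 & $D$ crossing a gluino & $-c_1\{s/x\}$ & $-c_1\ep K$\\ \hline
\multicolumn{4}{|l|}{$V_H^{(2)}$, in units of $4C_F$}\\ \hline
H1 & gluon self-energy & $-\frac14\int_k(P+2\ep P_\ep)/x^3$ & $C_A(X_3-X_2/2)$\\
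H2 & quark self-energies & $-2\int_k\Sigma/x^2$ & $2C_Fu(1+\ep)K$\\
H3 & gluon ending on a squark & $c_1\{(2y-s)/x\}$ & $-c_1(2-3\ep)K$\\
H4 & gluon ending on a gluino & $c_2\av{(2s+4)\,y/z}$ & $-c_2[2X_2+W+(2-6\ep)K]$\\
H5 & two gluinos, ladder & $2C_F\int_k(B_1-J)/(x^2D_k)$ & $2C_F(2\ep K-W+1)$\\
H6 & two gluinos, crossed & $-c_1\av s$ & $c_1(K-W+\frac12)$\\ \hline
\end{tabular}
\caption{Two-loop vertex graphs, exact in $\ep$. ``Gluon $A$--$B$'' denotes a
gluon joining the lines $A$ and $B$. Mirror graphs and $\ep$-scalars are
included. A factor $a_0^2J^2$ is omitted.}
\label{tab:vert}
\end{table}

\subsection{Two-loop field normalizations}

The same rules give eight contributions to each of $Z_\psi$ and $Z_\phi$,
listed in Table~\ref{tab:self}. The first four are self-energy insertions in
the one-loop graphs. Let $k'=k-p$, $l'=l-p$, $q'=q-p$ and
$G(v)=\slashed v-\slashed k\slashed v\slashed l$. The other four contribute to
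the inverse propagators the integrals over $k$ and $l$ of
\begin{equation}
\begin{aligned}
\psi5&:\ \frac{4iC_Fc_1\,\slashed l\slashed k(\slashed q-\slashed l')}
 {D_l\,xz\,k'^2l'^2}, &\quad
\phi5&:\ -\frac{2C_Fc_1\tr[\slashed l'(\slashed p+\slashed k)\slashed q\slashed l]}
 {D_l\,xz\,k'^2l'^2},\\
\psi6&:\ -\frac{8iC_Fc_2\,(2\,l{\cdot}q'\,\slashed k+\slashed q')}
 {D_kD_l\,z\,k'^2q'^2}, &
\phi6&:\ \frac{2C_Fc_2\tr[\slashed k'G(2p-q)]}{D_kD_l\,z\,k'^2q'^2},\\
\psi7&:\ -\frac{2iC_Fc_2\,G(k'+l')}{D_kD_l\,z\,k'^2l'^2}, &
\phi7&:\ -\frac{8C_Fc_2\,[k'{\cdot}l'+2(k{\cdot}k')(l{\cdot}l')]}
 {D_kD_l\,z\,k'^2l'^2},\\
\psi8&:\ \frac{4iC_Fc_1\,\slashed q'}{D_kD_l\,k'^2q'^2(l+p)^2}, &
\phi8&:\ -\frac{8C_Fc_1\,k'{\cdot}(l+p)}{D_kD_l\,k'^2q'^2(l+p)^2}.
\end{aligned}
\end{equation}
We expand in $p$ and average over its direction. In $\phi5$ and $\phi6$ it is
convenient to split the squark--gluon vertex into $2p$ and the gluon momentum,
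since the latter cancels a fermion propagator.

\begin{table}[tbp]
\centering\footnotesize
\begin{tabular}{|l|p{3.1cm}|p{10.6cm}|}
\hline
\multicolumn{3}{|l|}{$Z_\psi^{(2)}$, in units of $2C_F/h$}\\ \hline
$\psi1$ & gluino self-energy & ${\cal E}$\\
$\psi2$ & squark self-energy &
 $-\int_k[D_k^{-2}+(1-\ep)D_k^{-1}]\,\Pi/x^2=C_F[4(1-\ep)^2K+2W-4]$\\
$\psi3$ & quark self-energy & $-\int_k\Sigma/x^2=C_Fu(1+\ep)K$\\
$\psi4$ & gluon self-energy &
 $\frac\ep2\int_k[P-(d-2)P_\ep]/x^3=-2\ep C_AX_3$\\
$\psi5$ & gluon $\psi$--$\phi$ &
 $2c_1\{1+[(1-\ep)s+2y]/x-4s^2/x^2\}=c_1(4\ep-6\ep^2)K$\\
$\psi6$ & gluon $\psi$--$\gl$ &
 $4c_2\av{[s+1-\ep-2\,\lqq\,(1+\kq/z)-\kq/x]\,y/z}$\newline
 $=c_2[4\ep X_2+6W-(6+2\ep-4\ep^2)K]$\\
$\psi7$ & gluon $\phi$--$\gl$ &
 $2c_2\av{1-\ep+hs+x-s/x}=c_2[6W-4(1+\ep)K-3+\ep]$\\
$\psi8$ & crossed gluinos &
 $2c_1\av{\ep-1+2\,\kq/x}=2c_1[(1-\ep)W-1]$\\ \hline
\multicolumn{3}{|l|}{$Z_\phi^{(2)}$, in units of $4C_F/h$}\\ \hline
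$\phi1$ & gluino self-energy & $(1-\ep)\,{\cal E}$\\
$\phi2$ & quark self-energy &
 $-\int_k[(1-\ep)D_k^{-2}+2D_k^{-3}]\,\Sigma$\newline
 $=C_F[(3-\ep)W-(4-2\ep-2\ep^2)K+4\ep(1+\ep)X_2-2+\ep-\ep^2]$\\
$\phi3$ & squark self-energy & $\int_k\Pi/x^3=-2C_Fu(1-\ep)K$\\
$\phi4$ & gluon self-energy & $\frac12\int_kP/x^3=C_A[(1-\ep)X_2-2X_3]$\\
$\phi5$ & gluon $\phi$--$\psi$ &
 $2c_1\{[2(1-\ep)x-(2+\ep)y]\,\lqq/x^2\}=c_1(1-\ep)(6-7\ep-2\ep^2)K$\\
$\phi6$ & gluon $\phi$--$\gl$ &
 $2c_2\av{[x-u-2hs+(1-x)(x-y)/z]\,y/z}-2\ep c_2\{y\,\lqq/x^2\}$\newline
 $=c_2[2hW-4X_2-(1-\ep)(6-\ep u)K]$\\
$\phi7$ & gluon $\psi$--$\gl$ &
 $c_2\av{8(1-\ep)y-2s-2\ep(y-z)/x}$\newline
 $=c_2[6(1-\ep)W-(6-8\ep+4\ep^2)K+u]$\\
$\phi8$ & crossed gluinos &
 $-2c_1\av{1+\ep-2(1-\ep)s/x+\ep s/z-2s^2/(xy)+4s\,\kq/(xz)}$\newline
 $=c_1\ep\,(W+2X_2)$\\ \hline
\end{tabular}
\caption{Two-loop field normalizations, with the conventions of
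Table~\ref{tab:vert}.}
\label{tab:self}
\end{table}

Adding the rows and subtracting half the square of the one-loop
terms~(\ref{eq:oneloop}) gives the two-loop terms of the logarithms, shown in
Table~\ref{tab:sum}. Their poles are ultraviolet divergences of the full theory
and of the effective theory, which we now remove.

\begin{table}[tbp]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
 & $C_F$ & $C_A$ & $n_f$\\ \hline
$\ln V_g$ & $-\ep+(8\zeta_2-5)\ep^2$ & $\frac12\ep+(\frac12-2\zeta_2)\ep^2$ & $0$\\
$\ln V_h$ & $-3\ep+(5+16\zeta_2)\ep^2$ &
 $3-\frac{17}2\ep+(\frac12-2\zeta_2)\ep^2$ & $-1+3\ep+(2-2\zeta_2)\ep^2$\\
$\ln V_H$ & $(4\zeta_2-18)\ep^2$ &
 $1-\frac{19}3\ep+(\frac{149}9-2\zeta_2)\ep^2$ & $0$\\
$\ln Z_\psi$ & $\frac74\ep+(\frac{29}4+5\zeta_2)\ep^2$ &
 $\frac32-\frac{21}4\ep+\frac{49}{24}\ep^2$ &
 $-\frac12+\frac54\ep+(\frac{13}8-\zeta_2)\ep^2$\\
$\ln Z_\phi$ & $\frac{43}2\ep^2$ &
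 $2-\frac{26}3\ep+(\frac{37}9-8\zeta_2)\ep^2$ &
 $-1+\frac72\ep+(\frac34-2\zeta_2)\ep^2$\\ \hline
\end{tabular}
\caption{Two-loop terms in units of $C_Fa_0^2J^2$, by colour factor, up to
${\cal O}(\ep^3)$.}
\label{tab:sum}
\end{table}

\section{Renormalization group analysis}
\label{sec:rge}

\subsection{Anomalous dimensions}

Without the gluino, no strong vertex turns a quark into a squark. Quark and
squark flavours can therefore be rotated independently. The strong
interactions are also invariant under parity, and under the exchange of left-
and right-handed squarks. These symmetries relate all the colour-singlet
squark--quark operators, and there is no other operator with which they can
mix. Hence $\geff$ and $\leff$ have the same renormalization constant $\cZ_g$,
and their ratio is scale independent to all orders in $\alpha_s$.

The bare theory defined by eq.~(\ref{eq:bare}) still contains $\ep$-scalars.
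Their coupling to quarks, $e=g_e^2/16\pi^2$, differs from $\ab$. To reach the
\MSb\ scheme we treat their number $N$ as a free parameter when
subtracting~\cite{JJR}. The minimally subtracted Green functions are finite,
are polynomials in $N$, and equal the \MSb\ ones at $N=0$. We therefore obtain
\MSb\ couplings by computing the renormalization constants for general $N$,
and setting $N=2\ep$ afterwards.

We take the anomalous dimensions from the general Yukawa
$\beta$-function~\cite{MV}, eqs.~(33) and (35) of Ref.~\cite{LWX}. The
$\ep$-scalars enter as $N$ adjoint scalars. Their Yukawa matrices are
$Y^b\to-ig_e\gamma_iT^A$ and $Y^{\dagger b}\to ig_e\gamma_iT^A$, and their
quartic coupling to squarks is $g_s^2\delta_{ij}\{T^A,T^B\}$. The two-loop
terms linear in $N$ are listed in Table~\ref{tab:N}.\footnote{In the second row
the scalar self-energy $Y_2^{bc}$ sits on the exchanged scalar.
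Ref.~\cite{LWX} prints this term with a different placement of indices. It
affects only $\gamma_\lambda$, and check (iii) below confirms the form used
here.} Terms in $N^2$ do not survive the limit $\ep\to0$. With
$\gamma_C=d\ln C/d\ln Q^2$,
\begin{equation}
\begin{aligned}
\gamma_g={}&-\tfrac32C_F\ab+\tfrac N4C_Fe+S\,\ab^2\\
&+C_F\ab^2\left[-3C_F-\tfrac{47}{24}C_A+n_f
 +N\left(-\tfrac52C_F+\tfrac{71}{24}C_A-\tfrac38n_f\right)\right],\\
\gamma_\lambda={}&-3C_F\ab-\tfrac N2C_Fe\\
&+C_F\ab^2\left[-\tfrac32C_F-\tfrac{97}6C_A+\tfrac72n_f
 +N\left(-2C_F-\tfrac{19}{12}C_A+\tfrac14n_f\right)\right].
\end{aligned}
\label{eq:gammas}
\end{equation}
In the two-loop terms we have used the tree-level $\ep$-scalar couplings,
which suffices for the matching. The term $S$ comes from the squark quartic
couplings. For the SUSY $D$-term it equals $\frac14C_F(n_f+c_1)$.

\begin{table}[tbp]
\centering\footnotesize
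\begin{tabular}{|l|c|c|}
\hline
Term of the general $\beta$-function & $\geff$ & $\lambda$\\ \hline
$2Y^cY^{\dagger b}Y^aY^{\dagger c}Y^b$ & $0$ & $4c_1$\\
$-2Y_2^{bc}\,Y^bY^{\dagger a}Y^c$ & $0$ & $2n_f$\\
$-\frac34Y_2^{bc}(Y^bY^{\dagger c}Y^a+Y^aY^{\dagger c}Y^b)$
 & $-\frac34n_f$ & $-\frac32n_f$\\
$-2\lambda_{abcd}Y^bY^{\dagger c}Y^d$ & $-2(C_F+c_1)$ & $0$\\
$\frac1{12}\lambda_{acde}\lambda_{bcde}Y^b$ & $\frac12(C_F+c_1)$ & $0$\\
$g_s^2$ vertex terms (coefficients $3$, $5$, $6$) & $0$ & $-16C_F-6C_A$\\
$g_s^2$ fermion-leg terms (coefficients $-\frac74$, $-\frac14$, $\frac92$)
 & $-2C_F+\frac92C_A$ & $-4C_F+9C_A$\\
$6g_s^2H^a_{2t}$ & $0$ & $12c_1$\\
$g_s^4S_2(S)$ terms & $\frac23C_A$ & $\frac{11}6C_A$\\ \hline
\end{tabular}
\caption{Two-loop contributions to $2\gamma$ that are linear in $N$, in units
of $NC_F\ab^2$. The first column uses the notation of Ref.~\cite{LWX}.}
\label{tab:N}
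\end{table}

Let a dot denote $d/d\ln Q^2$. The one-loop RGE at $e=\ab$ are
\begin{equation}
\dot\ab=-\left(\tfrac{11}3C_A-n_f-\tfrac N6C_A\right)\ab^2,\qquad
\dot e=\left[n_f-2C_F-2C_A+N(C_A-C_F)\right]\ab^2 .
\end{equation}
In the full theory $\dot a=-ba^2$ and
$\gamma_{\hat\lambda}=-2C_Fa+2C_F(2C_F-b)a^2$~\cite{MartinVaughn}.

\subsection{The threshold at the gluino mass}

Expressed in bare couplings, the minimal renormalization constant of a
coupling $C_0=\cZ C$ is
\begin{equation}
\ln\cZ=\frac{\gamma^{(1)}}\ep+\frac{\gamma^{(2)}}{2\ep}
-\frac{\dot\gamma^{(1)}}{2\ep^2}.
\label{eq:lnZ}
\end{equation}
We need the bare strong couplings of the effective theory at one loop. They
follow from the slopes of eq.~(\ref{eq:pol}) at $x=0$, from $Z_\psi^{(1)}$,
and from the gluino correction $C_AJ$ to the quark--$\ep$-scalar vertex:
\begin{equation}
\ab_0=a_0-\tfrac23(1-\ep)C_AJa_0^2,\qquad
e_0=a_0+\left[(1+\ep)C_A-4C_F/h\right]Ja_0^2 .
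\end{equation}
At $Q=\mg$ and $N=2\ep$, eq.~(\ref{eq:lnZ}) becomes
\begin{align}
\frac{\ln\cZ_g}{C_F}={}&\Big(\frac12-\frac3{2\ep}\Big)a_0
+\Big[\frac{3n_f-7C_A}{4\ep^2}+\frac{5C_A-45C_F+9n_f}{24\ep}
-\frac72C_F+\frac{83}{24}C_A-\frac38n_f\Big]a_0^2,\nonumber\\
\frac{\ln\cZ_\lambda}{C_F}={}&-\Big(1+\frac3\ep\Big)a_0
+\Big[\frac{3n_f-7C_A}{2\ep^2}+\frac{3C_F-115C_A+27n_f}{12\ep}
-\frac{31}{12}C_A+\frac14n_f\Big]a_0^2,\nonumber\\
\frac{\ln\cZ_{\hat\lambda}}{C_F}={}&-\frac2\ep\,a_0
+\Big[-\frac b{\ep^2}+\frac{2C_F-b}\ep\Big]a_0^2 .
\label{eq:Zs}
\end{align}
We define three ratios of renormalized couplings at this scale:
\begin{equation}
R_g=\frac{\geff}g=\frac{V_g}{\cZ_g\sqrt{Z_\psi Z_\phi}},\quad
R_\lambda=\frac\lambda{\hat\lambda}
=\frac{\cZ_{\hat\lambda}V_H}{\cZ_\lambda Z_\psi},\quad
R_h=\frac{\leff/\hat\lambda}{\geff/g}=\frac{\cZ_{\hat\lambda}V_h}{V_g}.
\end{equation}
Inserting $J^2=(1+2\ep+3\ep^2+\ldots)/\ep^2$ in Table~\ref{tab:sum}, the
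two-loop graphs contribute to their logarithms, in units of $C_Fa^2$,
\begin{align}
R_g:\ \ &\frac{3n_f-7C_A}{4\ep^2}+\frac{95C_A-45C_F-21n_f}{24\ep}\nonumber\\
&+\Big(\frac{11\zeta_2}2-\frac{185}8\Big)C_F
+\Big(\frac{1021}{144}+2\zeta_2\Big)C_A
+\Big(\frac{3\zeta_2}2-\frac{59}{16}\Big)n_f,\nonumber\\
R_\lambda:\ \ &\frac{n_f-C_A}{2\ep^2}-\frac{21C_F+25C_A+3n_f}{12\ep}\nonumber\\
&-\Big(\frac{115}4+\zeta_2\Big)C_F+\Big(\frac{781}{72}-2\zeta_2\Big)C_A
+\Big(\zeta_2-\frac{21}8\Big)n_f,\nonumber\\
R_h:\ \ &\frac b{\ep^2}-\frac{2C_F+b}\ep+(6+8\zeta_2)C_F-3b+(2-2\zeta_2)n_f .
\label{eq:graphs}
\end{align}
It remains to renormalize the parameters in the one-loop terms. Both $a_0/a$
and the ratio of the bare to the renormalized gluino mass equal $1-ba/\ep$. The
mass renormalization multiplies $J$ by $1+2ba$. In the same units, this adds
\begin{equation}
R_g:\ -b\Big(\frac5{4\ep}+\frac{11}8\Big),\qquad
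R_\lambda:\ -b\Big(\frac3{2\ep}+\frac54\Big),\qquad
R_h:\ b\Big(\frac2\ep+2\Big).
\label{eq:ct}
\end{equation}
All poles cancel when eqs.~(\ref{eq:Zs}), (\ref{eq:graphs}) and (\ref{eq:ct})
are combined, and we obtain the two-loop thresholds
\begin{align}
\ln R_g&=-\frac74C_Fa+C_Fa^2\Big[\Big(\frac{11\zeta_2}2-\frac{157}8\Big)C_F
+\Big(2\zeta_2-\frac{71}{144}\Big)C_A
+\Big(\frac{3\zeta_2}2-\frac{31}{16}\Big)n_f\Big],\nonumber\\
\ln R_\lambda&=-\frac12C_Fa+C_Fa^2\Big[-\Big(\frac{115}4+\zeta_2\Big)C_F
+\Big(\frac{697}{72}-2\zeta_2\Big)C_A
+\Big(\zeta_2-\frac{13}8\Big)n_f\Big],\nonumber\\
\ln R_h&=2C_Fa+C_Fa^2\Big[(6+8\zeta_2)C_F-3C_A+(3-2\zeta_2)n_f\Big].
\label{eq:thr}
\end{align}
The new results are the two-loop terms of $R_g$ and $R_h$. The ratio
$R_\lambda$ is the counterpart, for light squarks, of the quark-mass
thresholds of Refs.~\cite{masses}.

The calculation was done by hand and has not been repeated with computer
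algebra. It passes the following checks.
\begin{enumerate}
\item[(i)] The double and single poles cancel separately for each of the three
colour factors in each of the three ratios. This compares the graphs with
two-loop anomalous dimensions that were obtained independently.

\item[(ii)] At one loop $\geff/g=1-\frac73a$ and $\leff/\lambda=1+a$, in
agreement with eq.~(2.3) of Ref.~\cite{Bobeth}.

\item[(iii)] The $N$-dependence of $\gamma_\lambda$ and $\dot e$ implies the
scheme conversion
$\ln(m^{\DRb}/m^{\MSb})=-C_Fe^{\DRb}
+C_Fa^2(-3C_F-\frac7{12}C_A+\frac14n_f)$.
This is eq.~(22) of Ref.~\cite{HKMS}, with the couplings set equal in its
two-loop term.

\item[(iv)] Without $\ep$-scalars, and with $C_A\to1$, rows H1 and $\psi4$
describe the decoupling of a heavy quark. They give
$-(4C_F/h)[(1-\ep)X_2-2X_3]J^2
=C_F(\frac1{\ep^2}-\frac5{6\ep}+\frac{89}{36})$.
The constant is the known mass threshold
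$\frac{89}{432}(\alpha_s/\pi)^2$~\cite{CKS}.

\item[(v)] For $C_A=0$, a longitudinal gluon propagator drops out of $V_h$ and
$Z_\phi$ for every $\ep$. In rows h2, h3, h10, h11 it gives a total of
$-2C_Fu(1+\ep)K$, and in rows h4, h7, h12, h13 the opposite. In rows $\phi2$,
$\phi3$, $\phi5$ it gives $C_Fu(1-\ep)K$ times $-1-\ep$, $u$ and $3\ep$.

\item[(vi)] At $p=0$, graphs $\phi2$, $\phi5$ and $\phi8$ give the $C_F^2$ part
of the two-loop squark mass,
$[4(1-2W)+8(1-\ep)K-8\av s]J^2=-12/\ep+\ldots$\,. (Graph $\phi3$ cancels
against the $D$ tadpole.) This is the pole required by the term
$24C_F^2a^2\mg^2$ in the soft-mass RGE~\cite{MartinVaughn}. It tests the sign
of the Majorana mass insertions in the crossed graph, whose contribution to
$Z_\phi$ is finite.
\end{enumerate}

\subsection{Running below the gluino mass}

From now on $N=0$, $C_F=4/3$, $C_A=3$ and $n_f=6$. The RGE are
\begin{equation}
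\dot\ab=-5\ab^2+18\ab^3,\qquad
\gamma_g=-2\ab+\Big(S-\frac{31}6\Big)\ab^2,\qquad
\gamma_\lambda=-4\ab-\frac{118}3\ab^2 ,
\label{eq:rge}
\end{equation}
where the first follows from eq.~(30) of Ref.~\cite{LWX}. Below $\mg$ the
squark quartic couplings leave their SUSY values~\cite{Aebischer}. Their
one-loop running enters $S$, and so it is needed at NLL order.

Let $L=\sum_f\tilde q_{Lf}\tilde q_{Lf}^\dagger$ and
$R=\sum_f\tilde q_{Rf}\tilde q_{Rf}^\dagger$, which are $3\times3$ colour
matrices. The symmetries allow the quartic potential
\begin{equation}
16\pi^2\ab\left[\kappa_1\left((\tr L)^2+(\tr R)^2\right)
+\kappa_2\tr(L^2+R^2)+\kappa_3\tr L\,\tr R+\kappa_4\tr(LR)\right].
\end{equation}
The $D$-term fixes
$(\kappa_1,\ldots,\kappa_4)=(-\frac1{12},\frac14,\frac16,-\frac12)$ at
$Q=\mg$. The general one-loop RGE~\cite{MV,LWX} give, with a prime for
$d/d\ln\eta$,
\begin{align}
-10\kappa_1'&=88\kappa_1^2+72\kappa_1\kappa_2+12\kappa_2^2+18\kappa_3^2
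 +12\kappa_3\kappa_4-6\kappa_1+\tfrac{11}{12},\nonumber\\
-10\kappa_2'&=36\kappa_2^2+24\kappa_1\kappa_2+6\kappa_4^2-6\kappa_2
 +\tfrac54,\nonumber\\
-10\kappa_3'&=\kappa_3(152\kappa_1+72\kappa_2+4\kappa_3-6)
 +\kappa_4(48\kappa_1+8\kappa_2+2\kappa_4)+\tfrac{11}6,\nonumber\\
-10\kappa_4'&=\kappa_4(8\kappa_1+48\kappa_2+8\kappa_3+6\kappa_4-6)+\tfrac52 .
\label{eq:kappa}
\end{align}
These are the six-flavour analogues of the QCD part of eqs.~(39)--(43) of
Ref.~\cite{Aebischer}. The term $\frac1{12}\lambda_{acde}\lambda_{bcde}$ of the
squark anomalous dimension gives
\begin{equation}
S=19(\kappa_1^2+\kappa_2^2)+18\kappa_1\kappa_2
+\tfrac92(\kappa_3^2+\kappa_4^2)+3\kappa_3\kappa_4
=\frac{35}{18}-\frac{302}{135}\ln\eta+{\cal O}(\ln^2\eta).
\label{eq:S}
\end{equation}
Since eq.~(\ref{eq:kappa}) has no free parameter, it defines a single function
\begin{equation}
I(\eta)=\frac15\int_1^\eta S(\eta')\,d\eta'
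=\frac7{18}(\eta-1)-\frac{302}{675}(\eta\ln\eta-\eta+1)+{\cal O}(\ln^3\eta).
\label{eq:I}
\end{equation}
Dividing the anomalous dimensions in eq.~(\ref{eq:rge}) by $\dot\ab$, we find
\begin{equation}
\frac{d\ln\geff}{d\ab}=\frac{d\ln\leff}{d\ab}
=\frac2{5\ab}+\frac{371}{150}-\frac S5,\qquad
\frac{d\ln\lambda}{d\ab}=\frac4{5\ab}+\frac{806}{75},
\label{eq:dda}
\end{equation}
up to terms of order $\ab$.

\subsection{Renormalization group summary}

We integrate eq.~(\ref{eq:dda}) from the boundary values $\geff/g=R_g$ and
$\leff/\lambda=R_hR_g/R_\lambda$. Let $\ab_*=\alpha_s(\mg)/4\pi$ be the \MSb\
coupling of the effective theory at the gluino mass. It is related to the
\DRb\ coupling by $a=\ab_*(1+C_A\ab_*/3)$. The effective couplings are
\begin{equation}
\boxed{
\begin{aligned}
\frac{\geff(Q)}g&=\eta^{2/5}\exp\Big\{
\Big[-\frac73+\frac{371}{150}(\eta-1)-I(\eta)\Big]\ab_*
+\Big[\frac{134\pi^2}{27}-\frac{1969}{36}\Big]\ab_*^2\Big\},\\[1mm]
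\frac{\leff(Q)}{\lambda(Q)}&=\eta^{-2/5}\exp\Big\{
\Big[1-\frac{1241}{150}(\eta-1)-I(\eta)\Big]\ab_*
+\Big[\frac{134\pi^2}{27}-\frac{119}{36}\Big]\ab_*^2\Big\}.
\end{aligned}}
\label{eq:main}
\end{equation}
The prefactors are those of eq.~(\ref{eq:LL}), with $\beta_0=5$. Let
$\ell=\ln(\mg/Q)$. Eq.~(\ref{eq:main}) contains all terms $\alpha_s^n\ell^n$
and $\alpha_s^n\ell^{n-1}$, together with the constant of order $\alpha_s^2$.
The first term it misses is of order $\alpha_s^3\ell$. For comparison,
eq.~(\ref{eq:LL}) misses a term of order $\alpha_s$. Supplemented with the
one-loop threshold of Ref.~\cite{Bobeth}, it still misses one of order
$\alpha_s^2\ell$.

\section{Decay widths and numerical analysis}
\label{sec:num}

At leading power, a squark decay amplitude is an effective coupling times a
matrix element of the theory without gluino. Consider an unmixed squark of pole
mass $m$, and a quark and a chargino or neutralino of negligible mass. The
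one-loop matrix element is then that of a scalar leptoquark, eq.~(12) of
Ref.~\cite{Plehn}, so that
\begin{equation}
\Gamma(\tilde q\to q'\chi)=\Gamma^{\rm tree}\big(\geff(m),\leff(m)\big)
\left[1+\Big(\frac92-\frac{4\pi^2}9\Big)\frac{\alpha_s(m)}\pi
+{\cal O}(\alpha_s^2)\right].
\label{eq:width}
\end{equation}
This width is accurate to NLL order. We have not computed the
${\cal O}(\alpha_s^2)$ term in the bracket.

That term is not needed for ratios. By the symmetries noted in
section~\ref{sec:rge}, the bracket is the same to all orders for the gaugino
and higgsino decays of a given squark, summed over QCD radiation. The ratio of
the widths is therefore fixed by $(\leff/\geff)^2$. This is scale independent,
and we evaluate it at $\eta=1$. The exponents in eq.~(\ref{eq:main}) then
differ by $\frac{10}3\ab_*+\frac{925}{18}\ab_*^2$. For a right-handed top
squark, for example,
\begin{equation}
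\frac{\Gamma(\tilde t_R\to b\tilde H^+)}{\Gamma(\tilde t_R\to t\tilde B)}
=\frac{9\,\lambda_t^2(\mg)}{8\,g'^2}
\left[1+\frac53\,\frac{\alpha_s(\mg)}\pi
+\frac{125}{16}\Big(\frac{\alpha_s(\mg)}\pi\Big)^2+{\cal O}(\alpha_s^3)\right].
\label{eq:ratio}
\end{equation}
The same factor multiplies every higgsino-to-gaugino ratio in this limit. It
is the complete next-to-next-to-leading-order QCD correction, and it contains
no logarithm of $\mg/m$ at any order.

To show the size of the terms, we take $\alpha_s(\mg)=0.080$ and evaluate
eq.~(\ref{eq:main}) with the expansion~(\ref{eq:I}). The values $\eta=1.1$ and
$1.2$ in Table~\ref{tab:num} correspond to $\mg/Q\simeq4.3$ and $15$.

\begin{table}[tbp]
\centering
\begin{tabular}{|l|rr|rr|}
\hline
 & \multicolumn{2}{c|}{$2\ln(\geff/g)$} &
   \multicolumn{2}{c|}{$2\ln(\leff/\lambda)$}\\
 & $\eta=1.1$ & $\eta=1.2$ & $\eta=1.1$ & $\eta=1.2$\\ \hline
LL running~\cite{GPS} & $7.62$ & $14.59$ & $-7.62$ & $-14.59$\\
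One-loop threshold~\cite{Bobeth} & $-2.97$ & $-2.97$ & $1.27$ & $1.27$\\
NLL running & $0.27$ & $0.54$ & $-1.10$ & $-2.20$\\
Two-loop threshold & $-0.05$ & $-0.05$ & $0.37$ & $0.37$\\ \hline
\end{tabular}
\caption{Contributions to the logarithms of the squared effective couplings,
in per cent.}
\label{tab:num}
\end{table}

In the gaugino channels the series converges quickly. In the higgsino channels
the NLL running is as large as the one-loop threshold and has the opposite
sign. The two-loop threshold is almost a third of the one-loop one. Adding
only the one-loop threshold to eq.~(\ref{eq:LL}) therefore does not improve the
higgsino coupling in these examples. In eq.~(\ref{eq:ratio}) the one- and
two-loop corrections are $4.2\%$ and $0.5\%$.

\section{Summary and conclusions}
\label{sec:con}

We have integrated the gluino out of the squark--quark--chargino/neutralino
interactions at two loops. The thresholds~(\ref{eq:thr}) connect the \DRb\
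parameters of the MSSM directly to the \MSb\ couplings of the effective theory.
With the two-loop evolution they give the effective couplings~(\ref{eq:main}).
These extend the leading-logarithmic description of Ref.~\cite{GPS} to NLL
order and to the full ${\cal O}(\alpha_s^2)$, and are used in the same way. For
light decay products they give the NLL widths~(\ref{eq:width}) and the two-loop
ratio of widths~(\ref{eq:ratio}).

The results are pure QCD corrections, for a spectrum in which all squarks are
much lighter than the gluino. They do not include electroweak or Yukawa loops,
nor terms suppressed by powers of $1/\mg$. For top squarks, or for a moderate
hierarchy, these can exceed the two-loop terms, and should be added from the
one-loop literature~\cite{oneloop,BoxTata,Aebischer}. For the absolute widths
at ${\cal O}(\alpha_s^2)$ and leading power, the only missing ingredient is now
the two-loop decay matrix element in the theory without gluino.

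\end{document}
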